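\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\def\Exp{\mathbf{E}}
\def\Pr{\mathbf{P}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title{Jaeger orientations of regular graphs\\ without bottlenecks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaeger conjectured that every $4p$-edge-connected graph which is regular of degree $d=4p+1$ can be oriented with all in-degrees equal to $p$ or $d-p$. This is false in general and true for random regular graphs. We prove that for large $p$ it holds for every simple graph without a \emph{bottleneck}, meaning a cut with fewer than $d^{100}$ edges and conductance below $d^{-0.01}$. In particular, it holds for all expanders of large degree and for all highly cyclically edge-connected graphs of large degree. If the girth is at least five then $p$ can be lowered to $d/4-\sqrt d/16$, which matches random regular graphs apart from the constant $1/16$. The proof combines a local random construction with the recent solution of the Koml\'os conjecture.
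\end{abstract}

\section{Introduction}\label{s:intro}

This paper concerns the circular flow conjecture of Jaeger~\cite{jaeger}, which we give in its form for regular graphs.

\begin{conjecture}\label{c:jaeger}
For each positive integer $p$, the edges of any $4p$-edge-connected $(4p+1)$-regular graph can be oriented so that all in-degrees belong to $\{p,3p+1\}$.
\end{conjecture}

Following Greenhill, Isaev and Lewis~\cite{GIL}, we call this a \emph{Jaeger orientation}. More generally, a \emph{$p$-orientation} of a $d$-regular graph is an orientation with all in-degrees in $\{p,d-p\}$.

When $p=1$, Conjecture~\ref{c:jaeger} is Tutte's 3-flow conjecture. Han, Li, Wu and Zhang~\cite{HLWZ} disproved it for every $p\geq 3$. For graphs which need not be regular, one asks that in-degree and out-degree agree modulo $2p+1$. Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ} showed that edge-connectivity $6p$ is enough for this, and Jafari~\cite{J1} recently lowered the bound to $4p+2$ (see also Naserasr~\cite{Nas}). These theorems never apply to a $(4p+1)$-regular graph, since each vertex defines a cut which is one edge too small.

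Random regular graphs do satisfy the conjecture with high probability. This was shown by Pra{\l}at and Wormald~\cite{PW} for $p=1$, by Delcourt, Huq and Pra{\l}at~\cite{DHP} for $p=2$, in~\cite{GIL} for $p=3,4$, and by Alon and Pra{\l}at~\cite{AP} for large $p$. Jafari~\cite{J2} settled all $p$, and his paper also describes related work of Li, Li and Liu. So counterexamples are rare, and it is natural to ask which feature of a graph makes the conjecture fail. The closest earlier result is the deterministic theorem of Alon and Pra{\l}at~\cite{AP}. For large $p$ it gives a Jaeger orientation when all nontrivial eigenvalues are at most $c_1p^{2/3}$ in absolute value and every neighbourhood spans at most $c_2p^{3/2}$ edges.

We show that one only needs to exclude cuts which are both small and sparse. Let $G$ be a $d$-regular graph on $n$ vertices, and write $\partial S$ for the set of edges with exactly one end in $S$. A \emph{bottleneck} is a set $S$ of at most $n/2$ vertices such that
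\[
 |\partial S|<\min\big\{\,d^{0.99}\,|S|,\ d^{100}\,\big\}.
\]
The bound $d^{100}$ does not depend on $n$, so a graph with no bottleneck can have arbitrarily poor expansion. We can now state our main theorem.

\begin{theorem}\label{thm:main}
There is a constant $d_0$ with the following property. Let $G$ be a simple $d$-regular graph of even order with no bottleneck, where $d\geq d_0$, and let $p<d/2$ be an integer.
\begin{itemize}
\item[\emph{(i)}] If $p\geq (d-1)/4$ then $G$ has a $p$-orientation.
\item[\emph{(ii)}] If $G$ has girth at least five and $p\geq d/4-\sqrt d/16$ then $G$ has a $p$-orientation.
\end{itemize}
\end{theorem}

Thus, for large $p$, every simple counterexample to Conjecture~\ref{c:jaeger} has a bottleneck. Two special cases deserve mention. We write $\lambda_2$ for the second largest adjacency eigenvalue.

\begin{corollary}\label{cor:main}
Let $d=4p+1\geq d_0$. A simple $d$-regular graph has a Jaeger orientation if $\lambda_2\leq d-2d^{0.99}$, or if it is cyclically $d^{100}$-edge-connected.
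\end{corollary}

Indeed, let $|S|\leq n/2$. In the first case $|\partial S|\geq (d-\lambda_2)|S|/2$. In the second case, if $|\partial S|<d^{100}$ then one side of the cut induces a forest, so $|\partial S|\geq (d-2)|S|$. The first case strengthens the theorem of~\cite{AP}: the eigenvalue bound rises from $O(d^{2/3})$ to $d-o(d)$, and nothing is assumed about negative eigenvalues or triangles.

We have not optimised the exponents $0.99$ and $100$, and $d_0$ is very large. In particular, Theorem~\ref{thm:main} says nothing about Tutte's conjecture.

The paper is organised as follows. Sharpness is discussed in Section~\ref{ss:bisection}. In Section~\ref{s:prelim} the problem is recast as a search for vertex signs and a real flow whose divergence is proportional to those signs. Section~\ref{s:almost} uses random signs to solve this problem up to an error of $d^{-42}$ at each vertex, relying on a partition lemma which is proved in Appendix~\ref{s:pieces}. Without global expansion, even such a small error can accumulate and overload a cut. It is removed in Section~\ref{s:error} by reversing a sparse set of signs, and the proof of Theorem~\ref{thm:main} is completed at the end of Section~\ref{ss:flip}.

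\subsection{Sharpness and maximum bisection size}\label{ss:bisection}

A graph with a $p$-orientation has a bisection with at least $(d-2p)n/2$ edges; see~\cite[Section~1.1]{GIL}. A $d$-regular line graph has least eigenvalue at least $-2$, so none of its cuts has more than $(d+2)n/4$ edges. If $d$ is odd, such a graph therefore has no $p$-orientation with $p<(d-1)/4$. The line graph of a bipartite Ramanujan graph with degrees $(d+1)/2$ and $(d+3)/2$ has $\lambda_2=d/2+O(\sqrt d)$, and there are infinitely many of these~\cite{MSS}. Hence the range of $p$ in Theorem~\ref{thm:main}(i) is best possible for every large odd $d$.

For large fixed $d$, a random $d$-regular graph has girth at least five with probability bounded away from zero. With high probability it has no bottleneck, and no $p$-orientation with $p<d/4-\frac12\sqrt{d\log 2}$; see~\cite[Section~1.1]{GIL}. So the term $\sqrt d$ in Theorem~\ref{thm:main}(ii) has the right order.

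Some condition on cuts beyond $4p$-edge-connectivity is needed, since a counterexample remains a counterexample when each vertex is expanded into a copy of $K_d$, and this makes it simple. We expect that a much weaker condition than ours is enough.

\begin{conjecture}
There is a constant $C$ such that, for all large $p$, a simple $(4p+1)$-regular graph has a Jaeger orientation whenever each cut with at least $p$ vertices on both sides has at least $Cp$ edges.
\end{conjecture}

\section{Preliminaries}\label{s:prelim}

From now on $G=(V,E)$ satisfies the hypotheses of Theorem~\ref{thm:main}, and $n=|V|$. Asymptotic notation refers to $d\to\infty$, with absolute implied constants. We call $G$ \emph{small} if $n\leq 2d^{99}$ and \emph{large} otherwise. Since there is no bottleneck,
\begin{equation}\label{eq:exp}
 |\partial S|\geq d^{0.99}|S|\qquad\text{whenever }\ |S|\leq\min\{n/2,\,d^{99}\}.
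\end{equation}
For a function $f$ on $V$ we write $f(S)=\sum_{v\in S}f(v)$. The neighbourhood of $v$ is $N(v)$, and $\delta_v$ is the unit mass at $v$.

A \emph{flow} is a real function $x$ on ordered pairs of adjacent vertices with $x(v,w)=-x(w,v)$. Its \emph{divergence} is $\dv x(v)=\sum_{w\in N(v)}x(v,w)$, which need not vanish. Norms of flows count each edge once. A function $\psi$ on $V$ gives the flow $\nabla\psi(v,w)=\psi(v)-\psi(w)$, and $\dv\nabla$ is the Laplacian. A random walk from $v$ gives a flow by taking the expected net number of traversals of each edge. Its divergence is $\delta_v-\mu$, where $\mu$ is the distribution of the last vertex.

A \emph{signing} is a map $\sigma\colon V\to\{-1,1\}$. An edge is \emph{monochromatic} if its ends have the same sign and \emph{bichromatic} otherwise. Say that $\sigma$ is \emph{$q$-admissible} if some flow $x$ has $\dv x=q\sigma$ and $\|x\|_\infty\leq1$. The following reformulation is standard; compare~\cite{AP,J2}.

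\begin{lemma}\label{lem:reduce}
If $G$ has a $q$-admissible signing then it has a $p$-orientation for every integer $p$ with $0<d-2p\leq q$.
\end{lemma}

\begin{proof}
After scaling, $\dv x=(d-2p)\sigma$ and $\|x\|_\infty\leq 1$. Direct a fraction $(1+x(v,w))/2$ of each edge $vw$ from $v$ to $w$. In this fractional orientation every in-degree is $p$ or $d-p$. By the integrality of network flows, some orientation has the same in-degrees.
\end{proof}

We prove both parts of Theorem~\ref{thm:main} together, and refer to them as cases (i) and (ii). By Lemma~\ref{lem:reduce} it suffices to find a $q$-admissible signing, where
\[
 q=\frac{d+1}{2}\ \text{ in case (i)},\qquad q=\frac d2+\frac{\sqrt d}{8}\ \text{ in case (ii)}.
\]

\subsection{Tools}

The Koml\'os conjecture was proved by Guo, Fang and Lu~\cite[Theorem~1.1]{GFL}: any finite family of vectors of Euclidean norm at most $1$ has a signed sum of maximum norm less than $3\sqrt{2\pi}$. (See~\cite{KL} for an elementary proof with a different constant. Any absolute constant would serve here.) Rounding binary digits one at a time, as in Lov\'asz, Spencer and Vesztergombi~\cite{LSV}, gives the form we use.

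\begin{theorem}[\cite{GFL,LSV}]\label{thm:komlos}
Let $(\boldsymbol v_u)_{u\in T}$ be a finite family of vectors with $\|\boldsymbol v_u\|_2\leq1$, and let $a_u\in[0,1]$. Then some $A\subseteq T$ satisfies $\big\|\sum_{u}(a_u-\one_A(u))\,\boldsymbol v_u\big\|_\infty\leq3\sqrt{2\pi}$.
\end{theorem}

\begin{theorem}[\cite{LTWZ}]\label{thm:LTWZ}
Let $k\geq3$ be odd, let $H$ be a $(3k-3)$-edge-connected multigraph, and let $\beta\colon V(H)\to\mathbb Z$ have sum divisible by $k$. Then $H$ has a flow with values $\pm1$ whose divergence is congruent to $\beta$ modulo $k$.
\end{theorem}

We also use Hoeffding's inequality, the symmetric Local Lemma~\cite{AS} and the following standard facts.

\begin{itemize}
\item \emph{Splitting off}~\cite{Lov}. At any vertex $v$ of an Eulerian multigraph, the edges can be paired so that replacing each pair $uv,vw$ by $uw$ preserves the edge-connectivity between any two other vertices.
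\item \emph{Cheeger's inequality.} We have $\|\nabla\psi\|_2^2\geq\frac{h^2}{2d}\|\psi\|_2^2$ if $|\partial S|\geq h|S|$ for all subsets $S$ of the support of $\psi$. The same holds if $\psi(V)=0$ and $|\partial S|\geq h|S|$ whenever $|S|\leq n/2$.
\item \emph{The matrix Bernstein inequality}~\cite{Tropp}. Let $Z_i$ be independent symmetric $N\times N$ matrices with mean zero, $\|Z_i\|\leq a$ and $\|\sum\Exp Z_i^2\|\leq a$. Then $\Pr(\|\sum Z_i\|\geq t)\leq 2Ne^{-t^2/(3a)}$ for $0<t\leq1$.
\end{itemize}

\section{An almost admissible signing}\label{s:almost}

Sending one unit from the positive end to the negative end of each bichromatic edge gives roughly the right divergence, provided that the average vertex meets at least $q$ such edges. We will use the monochromatic edges to even out the fluctuations.

In case (i), giving opposite signs to the ends of each edge of a perfect matching produces an expected bichromatic degree of exactly $q$. For large graphs we need a little more, near every vertex. This is supplied by the next lemma, whose proof is in Appendix~\ref{s:pieces}.

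\begin{lemma}\label{lem:pieces}
If $G$ is large then $V$ can be partitioned into sets, each inducing a vertex, an edge, a path on four vertices or a $4$-cycle, with the following property. If $h(w)$ is the number of neighbours of $w$ in its own set, then
\[
 \sum_{w\in N(v)}\big(h(w)-1\big)\geq d^{0.95}\qquad\text{for all }v\in V.
\]
\end{lemma}

\subsection{The random signing}

First partition $V$ into \emph{pieces}. In case (ii) the pieces are single vertices. In case (i) with $G$ large they are given by Lemma~\ref{lem:pieces}. In case (i) with $G$ small they are the edges of a perfect matching. Such a matching exists by Tutte's theorem, as $n$ is even and $G$ is $d$-edge-connected: use simplicity for sets of size at most $d$, and~\eqref{eq:exp} for larger sets. In all cases $h(v)$ denotes the number of neighbours of $v$ in its own piece.

Independently and uniformly, give each piece a \emph{group} in $\{1,2,3\}$, a \emph{role} (leader or follower), and one of its two proper colourings by $\pm1$. A vertex inherits the group and role of its piece, and $\tau_v$ denotes its colour.

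In case (i) put $\sigma=\tau$. In case (ii) we use a variant of a rule of Shearer~\cite{Shearer}. A leader $v$ has $\sigma_v=\tau_v$. A follower $v$ takes the sign opposite to the majority of the adjacent leaders in its own group, with $\sigma_v=\tau_v$ if there is a tie.

Let $\mathcal F$ denote the assignment of groups and roles. Given $\mathcal F$, the restrictions of $\sigma$ to the three groups are independent, and negating $\tau$ negates $\sigma$. For an edge $vw$ put
\[
 \kappa_{vw}=-\Exp(\sigma_v\sigma_w\mid\mathcal F),\qquad \kappa(v)=\sum_{w\in N(v)}\kappa_{vw}.
\]
So $vw$ is bichromatic with conditional probability $(1+\kappa_{vw})/2$.

In case (i), $\kappa_{vw}$ is $1$ inside a piece and $0$ otherwise, so $\kappa(v)=h(v)$. In case (ii) there are no triangles, so $\kappa_{vw}=0$ unless $vw$ joins a leader and a follower of the same group. If that follower is adjacent to $m$ leaders of its group then $\kappa_{vw}=\Exp|S_m|/m$, where $S_m$ is a sum of $m$ independent uniform signs. By Khintchine's inequality,
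\begin{equation}\label{eq:kappa}
 (2m)^{-1/2}\leq\kappa_{vw}\leq m^{-1/2}.
\end{equation}

Let $W_{j,s}$ be the set of leaders in group $j$ with sign $s$. Each vertex belongs to it with probability $1/12$. Let $P$ be the adjacency matrix divided by $d$, let $D_W$ be the diagonal projection onto a set $W$, and put $J=2\lceil d^{0.05}\rceil$. Consider the following events at a vertex~$v$.
\begin{itemize}
\item[(A1)] For each group and role, $v$ has $d/6\pm d^{0.6}$ neighbours with that group and role.
\item[(A2)] For each group and role, the sum of $\sigma$ over these neighbours is at most $d^{0.6}$ in absolute value.
\item[(A3)] For each $W=W_{j,s}$ and each $f$ supported within distance $J$ of $v$,
\[\|P(12D_W-I)Pf\|_2\leq d^{-0.4}\|f\|_2.\]
\end{itemize}
In case (ii), if (A1) holds at $v$ and its neighbours then~\eqref{eq:kappa} gives
\begin{equation}\label{eq:kappav}
 \kappa_{vw}=O(d^{-1/2})\ \text{ for } w\in N(v),\qquad 0.28\sqrt d\leq\kappa(v)\leq\sqrt d.
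\end{equation}

\begin{lemma}\label{lem:events}
Each of \emph{(A1)--(A3)} fails at a given vertex with probability $\exp(-\Omega(d^{0.2}))$.
\end{lemma}

\begin{proof}
Hoeffding's inequality, applied to the pieces, deals with (A1), and with (A2) except for followers in case (ii). There we condition on $\mathcal F$ and $\tau_v$, and we may assume (A1) at $v$ and its neighbours. As there are no $4$-cycles, the signs of the followers in $N(v)$ are now independent. Their means are $O(d^{-1/2})$ by~\eqref{eq:kappav}, so Hoeffding's inequality applies again.

For (A3), let $C$ range over the pieces with a vertex within distance $J+1$ of $v$, and put $Z_C=P(12D_{W\cap C}-D_C)P$. These matrices are independent with mean zero, and $P(12D_W-I)Pf=\sum_CZ_Cf$ for the functions $f$ in question. Since $G$ is simple,
\[\|D_CP^2D_C\|=\|PD_CP\|\leq\operatorname{tr}(PD_CP)\leq4/d.\]
Hence $\|Z_C\|\leq48/d$ and $Z_C^2\preceq(576/d)PD_CP$, which gives $\|\sum\Exp Z_C^2\|\leq576/d$. The matrices involve at most $d^{J+6}$ coordinates, and the matrix Bernstein inequality completes the proof.
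\end{proof}

\subsection{Walks along monochromatic edges}

Let $L_W$ be the Laplacian of $G[W]$ and put $Q_W=I-L_W/(2d)$. This matrix is symmetric, stochastic and positive semidefinite.

\begin{lemma}\label{lem:mix}
Suppose that \emph{(A1)--(A3)} hold at every vertex, and let $W=W_{j,s}$.
\begin{itemize}
\item[\emph{(a)}] If $G$ is large then every entry of $Q_W^J$ is at most $4d^{-98}$.
\item[\emph{(b)}] If $G$ is small and $f\colon W\to\mathbb R$ has sum zero then $\sum_{t\geq0}\|Q_W^tf\|_\infty\leq2J\|f\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ be supported in $W$ and within distance $J$ of some vertex. We claim that
\begin{equation}\label{eq:transfer}
 \|(I-P)Pf\|_2\geq\tfrac12d^{-0.02}\|Pf\|_2\quad\Longrightarrow\quad\langle f,L_Wf\rangle\geq\Omega(d^{0.96})\,\|f\|_2^2.
\end{equation}
Assume $\|f\|_2=1$ and put $e=f-12D_WPf$. If $\|e\|_2\leq1/2$ then $\|Pf\|_2\geq1/24$, and (A3) gives
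\[
 \tfrac1{48}d^{-0.02}\leq\|(I-P)Pf\|_2=\|Pe+P(12D_W-I)Pf\|_2\leq\|e\|_2+d^{-0.4}.
\]
So in any case $\|e\|_2=\Omega(d^{-0.02})$. All degrees in $G[W]$ are $d/12\pm d^{0.6}$, so $\|e-(12/d)L_Wf\|_2\leq12d^{-0.4}$. Hence $\|L_Wf\|_2=\Omega(d^{0.98})$, and~\eqref{eq:transfer} follows from $\langle f,L_Wf\rangle\geq\|L_Wf\|_2^2/(2d)$. Note also that every $f$ on $W$ satisfies
\begin{equation}\label{eq:step}
 \|Q_Wf\|_2^2\leq\langle f,Q_Wf\rangle=\|f\|_2^2-\langle f,L_Wf\rangle/(2d).
\end{equation}

For (a) we use a standard truncation argument; see~\cite{GMT}. Let $f=Q_W^t\delta_v$ with $t\leq J$, and suppose that $a=\|f\|_2^2\geq4d^{-98}$. The function $f'=\max\{f-a/4,0\}$ has $\|f'\|_2^2\geq a/2$, and its support has size at most $d^{98}$. The support of $Pf'$ then has size at most $d^{99}$. By~\eqref{eq:exp} and Cheeger's inequality, \eqref{eq:transfer} applies to $f'$. Therefore
\[\langle f,L_Wf\rangle\geq\langle f',L_Wf'\rangle\geq\Omega(d^{0.96})\,a,\]
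and by~\eqref{eq:step} the next step multiplies $a$ by at most $1-\Omega(d^{-0.04})$. Thus $\|Q_W^{J/2}\delta_v\|_2^2\leq4d^{-98}$ for all $v\in W$, and (a) follows by Cauchy--Schwarz.

If $G$ is small then~\eqref{eq:exp} covers all sets of size at most $n/2$. So $G$ has diameter $O(d^{0.01}\log d)\leq J$, and~\eqref{eq:transfer} applies to every $f$ on $W$ with sum zero. By~\eqref{eq:step},
\[\|Q_W^tf\|_\infty\leq\min\big\{1,\ \sqrt n\,\exp(-\Omega(td^{-0.04}))\big\}\,\|f\|_\infty.\]
Summing over $t$ gives (b).
\end{proof}

Under the hypothesis of Lemma~\ref{lem:mix}, define the \emph{$j$-walk} from $v$ as follows. It steps to a uniformly random neighbour in $W=W_{j,\sigma_v}$, and then makes $J$ steps according to $Q_W$. It uses only monochromatic edges.

Suppose that one $j$-walk starts from every vertex. Each first step has at least $d/13$ choices, and $Q_W$ is doubly stochastic. So at each later time the expected number of walks at any vertex is at most $13$. It follows that
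\begin{equation}\label{eq:congestion}
 \text{each edge is traversed at most }13(J+2)/d\leq d^{-0.9}\text{ times in expectation.}
\end{equation}

\subsection{Small graphs}

\begin{lemma}\label{lem:small}
If $G$ is small then it has a $q$-admissible signing.
\end{lemma}

\begin{proof}
Let $Y$ be the number of bichromatic edges, so $\Exp Y=dn/4+\frac14\sum_v\Exp\kappa(v)$. Since $0\leq Y\leq dn/2$, we have $\Pr(Y>\Exp Y-\frac12)\geq1/(dn)$. As $n\leq2d^{99}$, Lemma~\ref{lem:events} lets us fix an outcome with $Y>\Exp Y-\frac12$ in which (A1)--(A3) hold everywhere. We first arrange that
\begin{equation}\label{eq:small}
 \sigma(V)=0,\qquad Y\geq qn/2,\qquad \sigma(N(v))=O(d^{0.6})\ \text{ for all }v.
\end{equation}
In case (i) this already holds, since every piece is balanced and $\Exp Y=qn/2\in\frac12\mathbb Z$.

In case (ii), \eqref{eq:kappa} and~\eqref{eq:kappav} give $Y\geq qn/2+\Omega(n\sqrt d)$. Summing (A1) and (A2) over $v$ shows that $\sigma(V)=O(nd^{-0.4})$ and that there are at least $n/5$ followers of each sign. Choose $|\sigma(V)|/2$ followers of the majority sign uniformly at random. By Hoeffding's inequality and a union bound, we may assume that every neighbourhood contains $O(d^{0.6})$ of them. Reverse their signs one at a time. Each reversal changes $Y$ by $O(d^{0.6})$, so the total change is $O(nd^{0.2})$. Now~\eqref{eq:small} holds, and the sets $W_{j,s}$ are unchanged.

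Put $\theta=qn/(2Y)$, so that $1-O(d^{-0.4})\leq\theta\leq1$, and let $x=\frac\theta2\nabla\sigma$. The function $r=q\sigma-\dv x$ is $O(d^{0.6})$ and sums to zero on each sign class. Spread each $r(v)$ equally over the neighbours of $v$ in $W_{1,\sigma_v}$. This uses a flow of maximum norm $O(d^{-0.4})$. On each $W=W_{1,s}$ it leaves a function $f$ with sum zero and $\|f\|_\infty=O(d^{0.6})$. By Lemma~\ref{lem:mix}(b), the flow $\frac1{2d}\nabla\sum_{t\geq0}Q_W^tf$ in $G[W]$ has divergence $f$ and maximum norm $o(1)$. All these corrections use monochromatic edges, where $x$ vanishes. Adding them to $x$ shows that $\sigma$ is $q$-admissible.
\end{proof}

\subsection{Large graphs}

Put $\varepsilon=d^{-2}$. The next lemma contains all that Section~\ref{s:error} needs from the random construction.

\begin{lemma}\label{lem:almost}
If $G$ is large then there are a signing $\sigma$, a flow $x$, and a random walk $\omega_v$ from each vertex $v$, with the following properties.
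\begin{itemize}
\item[\emph{(a)}] The function $\xi=q\sigma-\dv x$ satisfies $\|\xi\|_\infty\leq d^{-42}$.
\item[\emph{(b)}] If $vw$ is monochromatic then $|x(v,w)|\leq0.01$. Otherwise $0.99\leq\sigma_vx(v,w)\leq1-\varepsilon$.
\item[\emph{(c)}] Every vertex has $d/2+O(d^{0.6})$ neighbours of each sign.
\item[\emph{(d)}] Each $\omega_v$ uses only monochromatic edges, and ends at any given vertex with probability at most $4d^{-98}$. Together the walks satisfy~\eqref{eq:congestion}.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with a flow whose divergence is correct on average. Its definition near a vertex assumes (A1) within distance $3$ of that vertex. Let $N'(v)$ be the set of neighbours of $v$ outside its piece, and put
\[
 g(v)=\frac{d+\kappa(v)}2-q,\qquad \gamma(v)=\frac{g(v)-\varepsilon h(v)}{|N'(v)|},\qquad \Gamma(v)=\frac1{|N'(v)|}\sum_{w\in N'(v)}\gamma(w).
\]
In case (i) we have $\gamma(w)=(h(w)-1)/(2d)+O(d^{-2})$, so Lemma~\ref{lem:pieces} gives $\Gamma(v)=\Omega(d^{-1.05})$. In case (ii), \eqref{eq:kappav} gives $0.01\sqrt d\leq g(v)\leq\sqrt d$. In both cases $\Gamma(v)\geq\varepsilon$.

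Define $t(v,w)=\varepsilon$ if $vw$ lies inside a piece, and $t(v,w)=\gamma(v)-\gamma(w)+\Gamma(v)$ otherwise. Then
\begin{equation}\label{eq:t}
 \sum_{w\in N(v)}t(v,w)=g(v),\qquad t(v,w)+t(w,v)\geq2\varepsilon,\qquad t(v,w)=O(d^{-1/2}).
\end{equation}
Let $x_0(v,w)=\sigma_vX(v,w)$, where
\[
 X(v,w)=\begin{cases}
 1-\dfrac{t(v,w)+t(w,v)}{1+\kappa_{vw}}&\text{if $vw$ is bichromatic},\\[3mm]
 \dfrac{t(w,v)-t(v,w)}{1-\kappa_{vw}}&\text{if $vw$ is monochromatic}.
 \end{cases}
\]
Edges inside pieces are never monochromatic, and $\kappa_{vw}=O(d^{-1/2})$ on all other edges. So $x_0$ is a well-defined flow. By~\eqref{eq:t} it satisfies (b), and is $O(d^{-1/2})$ on monochromatic edges. Moreover,
\[\bar X(v,w):=\Exp(X(v,w)\mid\mathcal F)=\tfrac12(1+\kappa_{vw})-t(v,w),\]
and hence $\sum_w\bar X(v,w)=q$ for every $v$.

Next we split up the remaining error. For an edge $vw$, let $j(vw)$ be the least group containing neither $v$ nor $w$. Then $q\sigma-\dv x_0=\sum_{j,s}r_{j,s}$, where
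\[
 r_{j,s}(v)=-s\,\one(\sigma_v=s)\sum_{w\in N(v):\ j(vw)=j}\big(X(v,w)-\bar X(v,w)\big).
\]
We will carry $r_{j,s}$ along $j$-walks. With $W=W_{j,s}$, define
\[
 K_{j,s}(v,w)=\frac1{\max\{|N(v)\cap W|,\ d/13\}}\sum_{u\in N(v)\cap W}Q_W^J(u,w)
\]
for $v\in V$ and $w\in W$, and let $K_{j,s}(v,w)=0$ for $w\notin W$. Each column of $K_{j,s}$ has sum at most $13$. Consider one more event at each vertex $w$.
\begin{itemize}
\item[(A4)] If (A1) holds within distance $J+5$ of $w$, then for all $j$ and $s$,
\[\Big|\sum_vK_{j,s}(v,w)\,r_{j,s}(v)\Big|\leq d^6\,\|K_{j,s}(\cdot,w)\|_2.\]
\end{itemize}

To bound the probability of failure, fix $j,s$ and condition on $\mathcal F$ and on the colours in group~$j$. This determines the vector $a=K_{j,s}(\cdot,w)$. The variables $r_{j,s}(v)$ depend only on colours in the other two groups. They have mean zero, because negating those colours reverses $\sigma_v$ and preserves each $X(v,w')$ in the sum. They are bounded by $2d$.

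Each $r_{j,s}(v)$ depends only on the colours of pieces with a vertex within distance $2$ of $v$. So variables at pairwise distance at least $8$ are independent, and we can partition them into $d^8$ classes of independent variables. Apply Hoeffding's lemma within each class and H\"older's inequality across the classes. The sum in (A4) is then subgaussian with variance parameter at most $d^8(2d)^2\|a\|_2^2$. Thus (A4) fails with probability at most $12e^{-d^2/8}$.

Each of (A1)--(A4) at $v$ is determined by the pieces with a vertex within distance $2J$ of $v$. Hence it is mutually independent of all but $d^{5J}=\exp(O(d^{0.05}\log d))$ of these events. By Lemma~\ref{lem:events} and the Local Lemma, we can fix an outcome in which they all hold.

Now (c) follows from (A2). Taking $\omega_v$ to be the $1$-walk gives (d), by Lemma~\ref{lem:mix}(a). On edges outside pieces, $X(v,w)-\bar X(v,w)=-\frac12\sigma_v\sigma_w+O(d^{-1/2})$. So (A2) gives $\|r_{j,s}\|_\infty=O(d^{0.6})$. For all $j,s,v$, add to $x_0$ the flow of the $j$-walk from $v$ multiplied by $r_{j,s}(v)$, and call the result $x$. Only monochromatic edges change, and by~\eqref{eq:congestion} they change by $O(d^{-0.3})$. This proves (b). Finally,
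\[
 |\xi(w)|=\Big|\sum_{j,s}\sum_vK_{j,s}(v,w)\,r_{j,s}(v)\Big|\leq6d^6\,(13\cdot4d^{-98})^{1/2}\leq d^{-42}
\]
by (A4) and Lemma~\ref{lem:mix}(a).
\end{proof}

\section{Removing the error}\label{s:error}

Throughout this section $G$ is large. Reversing one sign changes the required divergence by $2q$, so we face a rounding problem. We first find disjoint expanding subgraphs, called cores. Theorem~\ref{thm:komlos} will reduce the error to a bounded charge on each core, and Theorem~\ref{thm:LTWZ} will turn these charges into multiples of $2q$.

\subsection{Cores}

Our construction is a version of the expander construction of Koml\'os and Szemer\'edi~\cite{KS}. Put $\eta=d^{-4}$, and call a nonempty set $B\subseteq V$ \emph{closed} if
\[|\partial B|\leq\eta\big(|B|+|B|^{3/4}\big).\]
For example, $V$ is closed. Fix a maximal family of pairwise disjoint inclusion-minimal closed sets, and call its members \emph{cores}. Let $R$ be the set of vertices in no core, and let $\pi_B$ be the uniform distribution on a core $B$.

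By maximality, $|\partial S|\geq\eta|S|$ for all $S\subseteq R$. Each core has $|\partial B|\leq2\eta|B|$, and so $|B|>d^{99}$ by~\eqref{eq:exp}. If $S\subseteq B$ and $1\leq|S|\leq|B|/2$, then neither $S$ nor $B\setminus S$ is closed. Hence the number of edges between them satisfies
\begin{align}
 e(S,B\setminus S)&=\tfrac12\big(|\partial S|+|\partial(B\setminus S)|-|\partial B|\big)\notag\\
 &\geq\tfrac\eta2\big(|S|^{3/4}+|B\setminus S|^{3/4}-|B|^{3/4}\big)\ \geq\ \tfrac\eta7\,|S|^{3/4}.\label{eq:core}
\end{align}
In particular, $G[B]$ is connected.

\begin{lemma}\label{lem:route}
\emph{(a)} If $m$ is a function on a core $B$ then some flow $z$ in $G[B]$ has $\dv z=m-m(B)\pi_B$ and $\|z\|_2\leq d^5\|m\|_{4/3}$.

\emph{(b)} Let $\mu$ be a probability distribution on $V$ with $\|\mu\|_\infty\leq4d^{-98}$. Then there are a probability distribution $\alpha$ on the set of cores and a flow $z$ such that $\dv z=\mu-\sum_B\alpha(B)\pi_B$ and $\|z\|_2\leq d^{-10}$.
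\end{lemma}

\begin{proof}
For (a) we work in $G[B]$. Let $f\geq0$ be supported on at most half of $B$. Write $f^3$ as the integral of the indicators of its level sets, and apply~\eqref{eq:core} and Cauchy--Schwarz:
\[
 \|f\|_4^3=\|f^3\|_{4/3}\leq\int_0^\infty|\{f^3>t\}|^{3/4}\,dt\leq\frac7\eta\|\nabla(f^3)\|_1\leq\frac7\eta\cdot\frac32\sqrt{2d}\,\|\nabla f\|_2\|f\|_4^2.
\]
Here we used $|a^3-b^3|\leq\frac32|a-b|(a^2+b^2)$. Applying this to positive and negative parts gives $\|\psi\|_4\leq30\sqrt d\,\eta^{-1}\|\nabla\psi\|_2$ for every $\psi$ with median zero. Choose such a $\psi$ with $\dv\nabla\psi=m-m(B)\pi_B$. Then
\[\|\nabla\psi\|_2^2=\langle m-m(B)\pi_B,\psi\rangle\leq2\|m\|_{4/3}\|\psi\|_4,\]
so $z=\nabla\psi$ has norm at most $60d^{4.5}\|m\|_{4/3}$.

For (b), let $\psi$ vanish outside $R$ and satisfy $\dv\nabla\psi=\mu$ on $R$. By the maximum principle, $\psi\geq0$. Cheeger's inequality gives
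\[\|\nabla\psi\|_2^2=\langle\mu,\psi\rangle\leq\|\mu\|_2\,\sqrt{2d}\,\eta^{-1}\|\nabla\psi\|_2.\]
Since $\|\mu\|_2\leq2d^{-49}$, we get $\|\nabla\psi\|_2\leq d^{-44}$. The function $m=\mu-\dv\nabla\psi$ is a probability distribution on $V\setminus R$, and $\|m\|_2\leq\|\mu\|_2+\sqrt{2d}\,\|\nabla\psi\|_2\leq d^{-43}$. Therefore
\[\sum_B\big\|m|_B\big\|_{4/3}^2\leq\|m\|_{4/3}^2\leq\|m\|_1\|m\|_2\leq d^{-43}.\]
Take $\alpha(B)=m(B)$, and add to $\nabla\psi$ the edge-disjoint flows given by (a).
\end{proof}

\subsection{Rounding the charges of the cores}

The next lemma is the only place where we use the absence of bottlenecks with more than $d^{99}$ vertices.

\begin{lemma}\label{lem:round}
Let real numbers $b_B$, indexed by the cores, have an integer sum. Then there are integers $N_B$ with $|b_B-N_B|\leq16$, and a flow of maximum norm at most $d^{-10}$ whose divergence is $\sum_B(b_B-N_B)\pi_B$.
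\end{lemma}

\begin{proof}
We may assume that there are at least two cores. Put $M=d^{99}$. For each core $B$, add a new vertex $z_B$ joined to $M$ distinct vertices of $B$. Double every edge to obtain an Eulerian multigraph $G^+$.

Consider a cut of $G^+$ which separates $z_B$ from $z_{B'}$. If it separates one of them from at least half of its neighbours then it has at least $M$ edges. Otherwise both sides contain at least $M/2$ vertices of $G$, and again it has at least $M$ edges, as $G$ has no bottleneck. Split off all vertices of $G$ and discard loops. This leaves an $M$-edge-connected multigraph $H$ on the set of cores, with maximum degree at most $2M$.

Choose an odd integer $k$ with $M/4\leq k\leq M/3$. Working inwards from the leaves of a spanning tree of $H$, we find a flow $y_1$ with $\|y_1\|_\infty\leq1$ such that $\beta=kb-\dv y_1$ is integral. The sum of $\beta$ is divisible by $k$. By Theorem~\ref{thm:LTWZ} there are a flow $y_2$ with values $\pm1$ and an integer vector $(N_B)$ such that
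\[k(b_B-N_B)=\dv(y_1+y_2)(B)\qquad\text{for every core }B.\]
Hence every set $\mathcal A$ of cores satisfies
\begin{equation}\label{eq:Hcut}
 \Big|\sum_{B\in\mathcal A}(b_B-N_B)\Big|\leq\frac8M\,|\partial_H\mathcal A|.
\end{equation}
In particular $|b_B-N_B|\leq16$, and these differences sum to zero.

By the max-flow min-cut theorem, it remains to show that $|\sum_B(b_B-N_B)\pi_B(S)|\leq d^{-10}|\partial S|$ for all $S\subseteq V$. Let $\mathcal A$ be the set of cores with $\pi_B(S)>1/2$, and let $m_B=\min\{|B\cap S|,|B\setminus S|\}$. By~\eqref{eq:core},
\[
 \Sigma:=\sum_B\min\{1,\,m_B/M\}\leq\sum_B(m_B/M)^{3/4}\leq7\eta^{-1}M^{-3/4}|\partial S|.
\]
Splitting off never enlarges a cut. Applying this to the set $S\cup\{z_B:B\in\mathcal A\}$ gives $|\partial_H\mathcal A|\leq2|\partial S|+2M\Sigma$. Also $|\pi_B(S)-\one_{\mathcal A}(B)|=m_B/|B|\leq\min\{1,m_B/M\}$. So~\eqref{eq:Hcut} yields
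\[
 \Big|\sum_B(b_B-N_B)\pi_B(S)\Big|\leq\frac{16}{M}|\partial S|+32\Sigma\leq d^{-10}|\partial S|.\qedhere
\]
\end{proof}

\subsection{Reversing signs}\label{ss:flip}

Fix $\sigma$, $x$, $\xi$ and the walks $\omega_v$ from Lemma~\ref{lem:almost}. We now choose the vertices whose signs may be reversed.

For a vertex $u$ of a core $B$, step to a uniformly random neighbour $w$ and then follow $\omega_w$. Let $\ell(u)$ be the probability that this walk ever leaves $B$. By~\eqref{eq:congestion},
\[\sum_{u\in B}\ell(u)\leq(2/d+d^{-0.9})|\partial B|\leq2\eta|B|.\]
Call $u$ \emph{deep} if $\ell(u)\leq12\eta$. At most $|B|/6$ vertices of $B$ are not deep. A deep vertex has all its neighbours in $B$, since $12\eta<1/d$. By Lemma~\ref{lem:almost}(c) and double counting, each sign occupies at least a third of $B$. So in each core we can greedily choose $27$ deep vertices of each sign, at pairwise distance at least $3$. Let $T_0$ be the set of all these vertices. Those in different cores are also at distance at least $3$.

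For $s=\pm1$, let $T_s$ be a maximal set of vertices of sign $s$, outside $T_0$ and at pairwise distance at least $3$. Every vertex has a neighbour of sign $s$ outside $T_0$, and so lies within distance $3$ of $T_s$. Put $T'=T_1\cup T_{-1}$ and $T=T_0\cup T'$. Every vertex has at most three neighbours in $T$.

For $u\in T$, define a probability distribution $\nu_u$ on $N(u)\setminus T$. It gives mass $1/(4q)$ to each vertex of sign $\sigma_u$, and shares the rest equally among those of sign $-\sigma_u$. By Lemma~\ref{lem:almost}(c),
\begin{equation}\label{eq:nu}
 2q\,\nu_u(w)=\begin{cases}1/2&\text{if }\sigma_w=\sigma_u,\\ 3/2+o(1)&\text{if }\sigma_w=-\sigma_u.\end{cases}
\end{equation}
In particular $\nu_u\leq2/d$. Consider the walk which steps from $u$ to a vertex $w$ with distribution $\nu_u$ and then follows $\omega_w$. If $u\in T_0$, stop it just before it first leaves the core of $u$. Let $y_u$ be the flow of this walk and let $\mu_u$ be the distribution of its last vertex, so that $\dv y_u=\delta_u-\mu_u$.

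For $A\subseteq T$, let $\sigma^A$ be obtained from $\sigma$ by reversing the signs on $A$, and put $x^A=x-2q\sum_{u\in A}\sigma_uy_u$. Then
\begin{equation}\label{eq:flip}
 q\sigma^A-\dv x^A=\xi-2q\sum_{u\in A}\sigma_u\mu_u.
\end{equation}

\begin{lemma}\label{lem:flip}
Every $A\subseteq T$ satisfies $\|x^A\|_\infty\leq1-\varepsilon$. Moreover, $\|2q\sum_{u\in T}c_uy_u\|_\infty\leq2\max_u|c_u|$ for all real numbers $c_u$.
\end{lemma}

\begin{proof}
We have $2q\sum_{u\in T}\nu_u(w)\leq5$ for each $w$. So by~\eqref{eq:congestion}, the steps after the first contribute at most $5d^{-0.9}$ in total absolute value to the flows $2qy_u$ on any edge. They contribute nothing on bichromatic edges. An edge is a possible first step for at most one $u$, since first steps go from $T$ to $V\setminus T$. Together with~\eqref{eq:nu}, this proves the second statement.

By Lemma~\ref{lem:almost}(b), a monochromatic edge carries at most $0.51+o(1)$ in $x^A$. A bichromatic edge is either unchanged, or is a first step $uw$ with $u\in A$. In the latter case $\sigma_ux(u,w)\in[0.99,1]$ decreases by $3/2+o(1)$, so the new absolute value is at most $0.51+o(1)$.
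\end{proof}

We are ready to finish the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:reduce} and~\ref{lem:small}, we may assume that $G$ is large. Write $f\approx f'$ if $f-f'$ is the divergence of a flow of maximum norm $O(d^{-3})$. Since $\varepsilon=d^{-2}$, Lemma~\ref{lem:flip} shows that $\sigma^A$ is $q$-admissible whenever the function in~\eqref{eq:flip} is $\approx0$. We construct such a set in three steps.

First we cancel $\xi$ by fractional reversals. If $\xi(v)$ has sign $s$, send it to a vertex of $T_s$ along a path of length at most $3$. Each vertex lies on $O(d^3)$ of these paths, and $\|\xi\|_\infty\leq d^{-42}$. So there are numbers $a_u\in[0,d^{-39}]$ such that
\[
 \xi\approx2q\sum_{u\in T'}a_u\sigma_u\delta_u\approx2q\sum_{u\in T'}a_u\sigma_u\mu_u,
\]
where the second relation comes from the second statement of Lemma~\ref{lem:flip}.

Next we round the numbers $a_u$. For $u\in T'$ we have $\|\mu_u\|_\infty\leq4d^{-98}$. Let $\alpha_u$ and $z_u$ be given by Lemma~\ref{lem:route}(b). The vector $\sigma_u(d^{10}z_u,\alpha_u)$ has one coordinate for each edge and one for each core, and its Euclidean norm is at most $\sqrt2$. Since $6\sqrt\pi<11$, Theorem~\ref{thm:komlos} gives a set $A\subseteq T'$ such that the numbers $c_u=(a_u-\one_A(u))\sigma_u$ satisfy
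\[
 \Big\|\sum_{u\in T'}c_uz_u\Big\|_\infty\leq11d^{-10}\qquad\text{and}\qquad |b_B|\leq11,\quad\text{where }\ b_B=\sum_{u\in T'}c_u\alpha_u(B).
\]
By~\eqref{eq:flip},
\[
 q\sigma^A-\dv x^A\approx2q\sum_{u\in T'}c_u\mu_u\approx2q\sum_Bb_B\pi_B.
\]
Summing over $V$ gives $\sum_Bb_B=\sigma^A(V)/2$, which is an integer because $n$ is even. Lemma~\ref{lem:round} now provides integers $N_B$ with $|N_B|\leq27$ and
\[q\sigma^A-\dv x^A\approx2q\sum_BN_B\pi_B.\]

Finally, in each core $B$ choose a set $A_B\subseteq T_0\cap B$ of $|N_B|$ vertices whose sign is that of $N_B$. Let $A^*$ be the union of $A$ and all the sets $A_B$. Then
\begin{equation}\label{eq:last}
 q\sigma^{A^*}-\dv x^{A^*}\approx2q\sum_B\sum_{u\in A_B}\sigma_u(\pi_B-\mu_u).
\end{equation}
For $u\in A_B$ write $\mu_u=\mu'+\mu''$, where $\mu''$ comes from the walks which were stopped early. Both parts are supported in $B$. We have $\|\mu'\|_\infty\leq4d^{-98}$, so $\|\mu'\|_{4/3}\leq d^{-24}$. We also have $\mu''(B)\leq2\ell(u)\leq24\eta$. Route $\mu'$ to $\mu'(B)\pi_B$ using Lemma~\ref{lem:route}(a), and route $\mu''$ to $\mu''(B)\pi_B$ along arbitrary paths in $G[B]$. This shows that $\mu_u-\pi_B$ is the divergence of a flow in $G[B]$ of maximum norm $O(\eta)$. The cores are disjoint, $|A_B|\leq27$ and $q\eta=O(d^{-3})$. Hence the right-hand side of~\eqref{eq:last} is $\approx0$, and $\sigma^{A^*}$ is $q$-admissible.
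\end{proof}

\appendix

\section{The partition into pieces}\label{s:pieces}

Here we prove Lemma~\ref{lem:pieces}. We choose a sparse random family of paths and edges which covers all vertices with equal probability. The vertices left over induce a nearly regular graph, in which we find a nearly perfect matching.

\subsection{Selecting paths}

Call a path $abca'$ \emph{good} if $ac$ and $ba'$ are not edges, and identify it with its reversal. Its vertices induce a path or a $4$-cycle. Its \emph{middle vertices} are $b,c$ and its \emph{end edges} are $ab,ca'$.

Write $N[b]=N(b)\cup\{b\}$. For an edge $bc$, put $t_{bc}=|N(c)\setminus N[b]|=|N(b)\setminus N[c]|$. There are $t_{bc}^2$ good paths with middle vertices $b,c$. By~\eqref{eq:exp},
\[\sum_{c\in N(b)}t_{bc}=|\partial N[b]|\geq d^{1.99}.\]
So by Cauchy--Schwarz, each vertex is a middle vertex of at least $\theta d^3$ good paths, where $\theta=d^{-0.02}$. Each edge is an end edge of at most $2d^2$ good paths.

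Put $\lambda=\theta/48$. Give each good path weight $\lambda/(2d^3)$. Give each edge weight $\lambda/d$ minus the total weight of the good paths having it as an end edge; this is nonnegative. Call good paths and edges \emph{candidates}. The candidates containing any given vertex have total weight exactly $\lambda$. Select each candidate independently with probability $1-e^{-w}$, where $w$ is its weight. Say that a vertex is
\begin{itemize}
\item \emph{hit} if it lies in a selected candidate, which has probability $1-e^{-\lambda}$;
\item \emph{central} if it is a middle vertex of a selected good path, which has probability at least $1-e^{-\lambda\theta/2}\geq\lambda\theta/3$;
\item \emph{spoilt} if it lies in a selected candidate which meets another selected candidate, which has probability at most $4\lambda^2$.
\end{itemize}

Count the vertices of one of these three kinds in $N(v)$. The count is at most $d$, and each counted vertex is certified by at most two selections. Changing one selection alters the count by at most $20$, because a candidate meets at most four selected candidates which are otherwise isolated. By Talagrand's inequality~\cite[Section~7.7]{AS}, the count lies within $d^{0.6}$ of its mean with probability $1-\exp(-\Omega(d^{0.2}))$. It depends only on candidates within distance $7$ of $v$. By the Local Lemma we may fix a selection in which all these counts are within $d^{0.6}$ of their means.

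\subsection{Matching the remaining vertices}

Put $\rho=d^{-0.1}$. Place each vertex which is not hit in a set $Z$ with probability $\rho$, independently, and otherwise place it in a set $U$. By Hoeffding's inequality and the Local Lemma, we may assume that every vertex of $G$ has between $\rho d/2$ and $2\rho d$ neighbours in $Z$, and has $D\pm2d^{0.6}$ neighbours in $U$, where $D=(1-\rho)e^{-\lambda}d$.

We claim that some matching in $G[U\cup Z]$ covers $U$. Give each edge inside $U$ the value $(1-\rho/8)/D$. The total at each vertex of $U$ then falls short of $1$ by an amount between $\rho/10$ and $\rho/6$. Share this amount equally among its edges to $Z$, and give value $0$ to the edges inside $Z$. Now each vertex of $U$ has total exactly $1$, each vertex of $Z$ has total at most $1/3$, and each edge has value at most $2/d$.

Let $S\subseteq U\cup Z$ have odd size. We check that the edges inside $S$ have total value at most $(|S|-1)/2$.
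\begin{itemize}
\item If $|S|\leq d/2$ then this follows from the bound $2/d$ on each value.
\item If $|S\cap Z|\geq2$ then the totals at the vertices of $S$ sum to at most $|S|-4/3$.
\item Otherwise the edges from $S\cap U$ to $Z\setminus S$ have total value at least $(d/2-1)\rho/10-1/3\geq1$.
\end{itemize}
By Edmonds' description of the matching polytope~\cite{Edmonds}, these vertex and odd set inequalities imply that the values form a convex combination of matchings. Every matching in the combination covers $U$, which proves the claim.

Take as pieces the selected candidates which meet no other selected candidate, the edges of this matching, and all remaining vertices as singletons. Each singleton is spoilt or lies in $Z$. Each central vertex which is not spoilt has $h=2$. Therefore
\[
 \sum_{w\in N(v)}\big(h(w)-1\big)\geq\Big(\frac{\lambda\theta}3-8\lambda^2-2\rho\Big)d-3d^{0.6}=\frac{d^{0.96}}{288}-O(d^{0.9})\geq d^{0.95},
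\]
which completes the proof of Lemma~\ref{lem:pieces}.

\end{document}
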